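# The Complexity of House Exchange with Money

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the housing market of Quinzii and Gale, each agent owns one indivisible house and may trade it using money. Top Trading Cycles solves the market when there is no money, and the Hungarian method solves it when money is plentiful and utilities are quasi-linear. We show that the problem is PPAD-hard in between. With quasi-linear utilities and hard budgets, finding a weak core allocation is PPAD-complete, even if every agent holds the same fixed fraction of the largest gain from trade. Deciding whether the strict core is nonempty is NP-complete. Without budgets, every fixed preference that has an income effect, however slight, makes approximate equilibrium PPAD-hard. These results answer two questions of Lock, Qiu, and Teytelboym and one of Manjunath and Tamura.

## 1 Introduction

Two classical algorithms govern the exchange of indivisible goods among unit-demand agents. Top Trading Cycles finds a core allocation when there is no money [14], and the Hungarian method finds a competitive equilibrium when utility is transferable [10, 15]. Quinzii [13] and Gale [9] introduced a model that lies between these extremes, in which money can be used but an agent's willingness to pay depends on her wealth. They proved that core allocations or equilibria still exist, by arguments that give no efficient algorithm.

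Lock, Qiu, and Teytelboym (LQT) [11] showed that approximate equilibrium is PPAD-complete in Gale's formulation. There, demand is specified by an arbitrary algorithm, and it may display externalities or increase with price. LQT ask whether hardness persists when preferences come from utility functions, and whether it persists under assumptions like Quinzii's. The most basic case, quasi-linear utility with a hard budget, has also remained unresolved: Manjunath and Tamura [12, §7.3] leave open the computation of both the weak and the strict core.

In this paper, we answer these questions. The source of hardness is resale. An agent finances her purchase by selling her own house, so a price in one part of the market sets a budget in another. We show that this effect can simulate a logic gate, and that an arbitrarily weak version of it can be amplified to full strength (§3, §5).

Normalize the largest gain from trade to 1. The weak core is easy to compute if every agent holds 0 or every agent holds 1. We prove that it is PPAD-hard for every fixed amount strictly between them (Theorem 5.1). Without budgets we obtain a dichotomy: a fixed preference is either quasi-linear or generates PPAD-hard markets (Theorem 5.2). Both theorems hold for constant error, and even if only the assignment is requested. Matching upper bounds appear in §4, and §6 treats costly borrowing and the strict core.

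### 1.1 Related Work

The closest hardness result is that of LQT [11]. It needs only three agents, because the hard instance is encoded in their demand algorithms. Our agents have explicit utilities with at most two alternatives to staying home, and the instance is encoded in who can trade with whom.

For hard budgets, Quinzii [13] proved that the weak core is nonempty. Wako [16] showed that the strict core equals the set of competitive allocations and can be empty. Manjunath and Tamura [12] identify the weak core with quasi-equilibria and prove that competitive equilibria exist for generic endowments. Lemmas 2.3 and 4.3 are algorithmic versions of their results.

Markets with separate buyers and sellers behave differently, since a buyer's income does not depend on prices. Their equilibrium prices form a lattice [7, 1], and even with budgets a minimum equilibrium can be found in strongly polynomial time when one exists [3]. Known hardness results for the core with budgets, such as [2], use combinatorial valuations.

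We reduce from the Pure-Circuit problem of Deligkas, Fearnley, Hollender, and Melissourgos [6]. Our use of many traders to confine prices follows the price-regulating gadgets of Chen, Dai, Du, and Teng [4]. Theorem 5.2 is similar in spirit to the theorem of Chen, Paparas, and Yannakakis [5] that non-monotone utilities make markets with divisible goods hard.

## 2 Setting and Background

There are $n$ agents, and agent $i$ owns house $i$. An *assignment* is a permutation $\sigma$ of $[n]$, under which $i$ receives house $\sigma(i)$. At prices $p\in\mathbb R^n$, the *net price* of house $j$ to agent $i$ is $q_{ij}=p_j-p_i$. We write $q_i=q_{i\sigma(i)}$ for what $i$ pays. Note that $\sum_i q_i=0$.

### 2.1 Hard Budgets

**Definition 2.1.** A *budgeted market* $(v,m)$ consists of rational values $v_{ij}$ and money endowments $m_i\ge0$. An *allocation* is a pair $(\sigma,t)$ with $t\ge0$ and $\sum_i t_i\le\sum_i m_i$. It gives agent $i$ utility $v_{i\sigma(i)}+t_i$.

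The allocation is in the *weak core* if no coalition can make all its members better off using only its own houses and money. It is in the *strict core* if no coalition can make one member better off and none worse off in this way.

**Definition 2.2.** Let all $m_i>0$. The pair $(\sigma,p)$ is an *$\varepsilon$-quasi-equilibrium* if every agent $i$ has $q_i\le m_i$ and

$$v_{i\sigma(i)}-q_i+\varepsilon\ \ge\ v_{ij}-q_{ij}\qquad\text{whenever } q_{ij}<m_i .$$

It is a *quasi-equilibrium* if $\varepsilon=0$. It is a *competitive equilibrium* if, in addition, the inequality holds when $q_{ij}=m_i$. The associated allocation has $t_i=m_i-q_i$.

We use Wako's theorem that the strict core is exactly the set of competitive equilibrium allocations ([16]; see [12, Theorem 2]). We also use the following counterpart for the weak core, which is reproved in Appendix A.

**Lemma 2.3** ([12, Theorem 1]). *If all $m_i>0$, every weak core allocation is a quasi-equilibrium allocation. The prices can be computed in polynomial time.*

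The *gain* of $v$ is $\max_{i,j}(v_{ij}-v_{ii})$. If every $m_i$ is at least the gain, then a maximum-value assignment and its dual prices form a competitive equilibrium, because $q_i\le v_{i\sigma(i)}-v_{ii}\le m_i$. If every $m_i$ is zero, Top Trading Cycles finds a weak core allocation.

### 2.2 Income Effects

Our second model has no budgets. Agent $i$ has utility $U_i(j,t)$ for house $j$ together with a net receipt of $t\in\mathbb R$, continuous and strictly increasing in $t$. The pair $(\sigma,p)$ is an *$\varepsilon$-equilibrium* if

$$U_i(\sigma(i),-q_i+\varepsilon/2)\ \ge\ U_i(j,-q_{ij}-\varepsilon/2)\qquad\text{for all } i,j .$$

It is an *equilibrium* if $\varepsilon=0$.

To isolate a single income effect, fix one preference $U$ over two kinds of house, $L$ and $O$. We assume that $U(L,\cdot)$ and $U(O,\cdot)$ are increasing bijections of $\mathbb R$. The willingness to pay for an upgrade is the continuous function $W$ defined by

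$$U(L,t-W(t))=U(O,t).$$

We say that $U$ *has an income effect* if $W$ is not constant.

**Definition 2.4.** In a *$U$-market*, $U_i(j,t)=U(\kappa_{ij},\,t+v_{ij})$. The input consists of the kinds $\kappa_{ij}\in\{L,O\}$ and the rational numbers $v_{ij}$.

If $W$ is a constant $w$, agent $i$ ranks bundles by $t+v_{ij}+w\cdot\mathbf 1[\kappa_{ij}=L]$. The market is then an assignment problem.

### 2.3 Pure-Circuit

An instance of Pure-Circuit consists of nodes and gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. A solution gives each node $u$ a value $x[u]\in\{0,1,\bot\}$ subject to the following constraints.

- **NOR**, with inputs $u,u'$ and output $w$. If $x[u]=x[u']=0$ then $x[w]=1$. If $x[u]=1$ or $x[u']=1$ then $x[w]=0$.
- **PURIFY**, with input $u$ and outputs $w,w'$. At least one output is in $\{0,1\}$. If $x[u]\in\{0,1\}$, both outputs equal $x[u]$.

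Finding a solution is PPAD-complete [6].

## 3 Resale as a Switch

Consider an agent who has 2 dollars and owns a house that is worthless to her. She values a mansion at 8 and a cottage at 3, and their prices are 5 and 1. If her own house sells for 2, she buys the cottage. If it sells for 4, she buys the mansion. A rise in one price has thus lowered the demand for another good. Ascending auctions rely on this never happening, and we will use it to build a NOT gate.

The effect can be very weak. If budgets almost never bind, a large change in the agent's resale income outweighs only a small change in the relative price of her alternatives. We therefore work with an abstraction that demands a margin of just one unit of money, where the unit may be tiny.

### 3.1 Blueprints and Regular Outcomes

*Switch parameters* consist of an integer $S\ge5$ and integers $a_h,c_h$ for each $h\in\{S+1,\dots,3S+3\}$.

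**Definition 3.1.** A *blueprint* is a set of house types and a set of agents. Each agent owns a house of her *home* type, and every type is the home of some agent. There are two sorts of agent.

- A *simple agent* has one *option*, which is a type other than her home, and a *premium* $\pi\in\{-1,0,1\}$.
- A *switch* has two distinct options $L$ and $O$, both different from her home, and an *index* $h\in\{S+1,\dots,3S+3\}$.

An agent *stays* if she receives a house of her home type. She *moves* if she receives a house of one of her options.

**Definition 3.2.** The pair $(\sigma,p)$ is *$\varepsilon$-regular* if the following conditions hold.

1. **(R1)** Every agent stays or moves. Prices of houses of the same type differ by at most $\varepsilon$.
2. **(R2)** A simple agent moves if all houses of her option have net price below $\pi-2\varepsilon$. She stays if they all have net price above $\pi+2\varepsilon$.
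3. **(R3)** Suppose all $O$-houses of a switch with index $h$ have net price at most $c_h+\frac14$. Then she moves. Moreover:
   - (a) she moves to $O$ if all $L$-houses have net price at least $a_h-\frac14$;
   - (b) she moves to $L$ if all $L$-houses have net price at most $a_h-h+\frac54$ and all $O$-houses have net price at least $c_h-h-\frac14$.

Up to rounding, (R3) says that the switch chooses $O$ at net prices $(a_h,c_h)$. If she becomes richer by $h$, she chooses $L$, even if $L$ has also become dearer by one unit.

### 3.2 Realizing a Blueprint

Both of our models can implement any blueprint.

**Lemma 3.3.** *Let $0<b\le B<1$, and let $N\ge5$ be an integer with $bN\ge1$ and $BN\le N-4$. Set $S=N$, $a_h=N-3$ and $c_h=-1$. Given a blueprint, one can compute in polynomial time integer values $v$ of gain at most $N$ with the following property. For every $m\in[bN,BN]^n$ and $\varepsilon\le\frac1{20}$, every $\varepsilon$-quasi-equilibrium of $(v,m)$ is $\varepsilon$-regular.*

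**Lemma 3.4.** *Suppose $U$ has an income effect. There are a rational unit of money and switch parameters, depending only on $U$, with the following property. Given a blueprint, one can compute in polynomial time a $U$-market in which every $\varepsilon$-equilibrium with $\varepsilon\le\frac1{20}$ is $\varepsilon$-regular, when money is measured in that unit.*

In Lemma 3.3 a switch always prefers $L$, but can afford it only when she is rich. In Lemma 3.4 we locate an interval on which $W$ rises and choose a unit small enough for the rise to be several units. Appendix B has the proofs.

## 4 Existence and Membership in PPAD

Hard budgets make demand discontinuous, so a fixed-point argument does not apply directly. We first solve markets with continuous utilities, then recover hard budgets by rounding. Full proofs are in Appendix A.

### 4.1 Continuous Utilities

**Lemma 4.1.** *Suppose there is $Q\ge0$ such that $U_i(j,-q)<U_i(i,0)$ for all $i,j$ and all $q>Q$. Then an equilibrium exists. If the utilities are piecewise linear, given by finitely many rational breakpoints and positive slopes, then finding an equilibrium is in PPAD.*

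The existence statement is essentially that of [9, 13]. Our proof uses a map that is piecewise linear whenever the utilities are. Every $U$-market has a bound $Q$ of this form.

### 4.2 From Soft to Hard Budgets

**Lemma 4.2.** *Finding a weak core allocation of a budgeted market is in PPAD.*

We let agents borrow at a very high interest rate, so that each overspends only slightly. A common shift and rounding of the prices then removes the overspending without creating a blocking coalition.

For integer values $v$, call $m$ *generic* if all $m_i>0$ and $\sum_i s_im_i\notin\mathbb Z$ for every nonzero $s\in\{-1,0,1\}^n$.

**Lemma 4.3.** *If $v$ is integral and $m$ is generic, any quasi-equilibrium can be converted into a competitive equilibrium in polynomial time.*

## 5 Hardness

We state the two main theorems (§5.1), describe the blueprint that proves both (§5.2), and outline its analysis (§5.3). Appendix C gives the full proofs.

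### 5.1 Main Results

**Theorem 5.1.** *Fix rationals $0<b\le B<1$. There is a constant $\varepsilon>0$ for which the following problem is PPAD-hard. Given values $v$ of gain at most 1, find an assignment that is part of an $\varepsilon$-quasi-equilibrium of $(v,m)$ for some $m\in[b,B]^n$.*

*In particular, finding a weak core allocation is PPAD-complete, even when the gain is at most 1 and every $m_i=b$.*

The algorithm is free to choose the endowments, so perturbing them does not help. By §2.1, the core problem becomes easy if it may choose all endowments equal to 0 or all equal to 1.

**Theorem 5.2.** *Fix a preference $U$ that has an income effect. There is a constant $\varepsilon>0$ such that finding the assignment of an $\varepsilon$-equilibrium of a $U$-market is PPAD-hard. If $U$ is piecewise linear with finitely many rational pieces, finding an equilibrium is PPAD-complete.*

For example, take $U(O,t)=t$ and $U(L,t)=(1+\delta)t$ for any fixed rational $\delta>0$. Utilities that are linear in money, with just these two slopes, already give a PPAD-complete problem.

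Theorem 5.2 answers both questions of LQT. Preferences are given by utility functions, which increase in money and have no externalities. Endowing each agent with $Q+1$ units of money, with $Q$ as in Lemma 4.1, also gives Quinzii's condition that every agent prefers her endowment to any house with no money. This leaves the equilibria unchanged.

### 5.2 The Construction

Fix switch parameters, and define the constants

$$R=\max_h\big(|a_h|+|c_h|\big)+4S+6,\qquad \eta=\tfrac1{20},\qquad \varepsilon_0=\frac{\eta}{3R+3}.$$

House types are pairs $(\alpha,\ell)$, where $\alpha$ is a *district* and $\ell\in\{-R,\dots,R\}$ is a *level*. One district, $\mathsf g$, is the *ground*. Every other district $\alpha$ has an integer *height* $H_\alpha\in[1,2S+3]$.

Apart from the ladder agents defined last, every agent has a home at level 0. We write $\alpha\to(\beta,o)$ for an *order*, meaning a simple agent with home $(\alpha,0)$, option $(\beta,o)$ and premium 0. A *buyer for $\alpha$* is an order $\mathsf g\to(\alpha,-H_\alpha-1)$. A *seller for $\alpha$* is an order $\alpha\to(\mathsf g,-1)$.

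**Chains.** Let $X$ have height $S$, and let $Y\ne X$ have height $K$. A *chain from $X$ to $Y$* uses districts $D_0=\mathsf g,D_1,\dots,D_K=Y$, where $D_1,\dots,D_{K-1}$ are new and $D_k$ has height $k$. For $k=1,\dots,K$, put $n_k=6+2(K-k)$ and $h=S+k$. Stage $k$ of the chain contains:

- $n_k$ switches of index $h$, with home $(X,0)$ and options
$$L=(D_{k-1},\,a_h-k+1),\qquad O=(D_k,\,c_h-k);$$
- $n_k$ buyers for $X$;
- if $k<K$, also $n_k-1$ sellers for $D_k$.

**Gates.** Each node of the Pure-Circuit instance is a district of height $S$.

- For a NOR gate, add chains from $u$ to $w$ and from $u'$ to $w$, and 9 sellers for $w$.
- For a PURIFY gate, add a district $A$ of height $S$ and a district $Z$ of height $2S+3$. Add chains from $u$ to $A$ and from $A$ to $Z$, with 3 sellers for $A$ and 3 sellers for $Z$. Finally add the four *link* orders
$$Z\to(w,1),\quad w\to(Z,-1),\qquad Z\to(w',S+2),\quad w'\to(Z,-S-2).$$

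We call all agents introduced so far *working agents*.

**Clamps.** Let $C$ be one more than the number of working agents. For each district $\alpha\ne\mathsf g$, add $C$ *floor* orders $\mathsf g\to(\alpha,0)$ and $C$ *ceiling* orders $\alpha\to(\mathsf g,H_\alpha)$.

**Ladders.** Let $M$ be one more than the number of working and clamp agents. For each district $\alpha$, including $\mathsf g$, and each level $\ell<R$, add:

- $M$ simple agents with home $(\alpha,\ell)$, option $(\alpha,\ell+1)$ and premium $1$;
- $M$ simple agents with home $(\alpha,\ell+1)$, option $(\alpha,\ell)$ and premium $-1$.

The blueprint has size polynomial in that of the circuit.

### 5.3 Outline of the Analysis

Fix an $\varepsilon_0$-regular pair $(\sigma,p)$. Let $P(\alpha,\ell)$ be the lowest price of a house of type $(\alpha,\ell)$, and define the *signal* $z_\alpha=P(\alpha,0)-P(\mathsf g,0)$. Ladders force each district to move as a rigid block, so this one number describes it.

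**Lemma 5.3.** *For an agent with home $(\alpha,0)$, the net price of every house of type $(\beta,o)$ is within $\eta$ of the* nominal price *$z_\beta-z_\alpha+o$. An order moves if its nominal price is below $-\eta$, and stays if it is above $\eta$.*

Let $e_\alpha$ be the number of working agents who enter district $\alpha$ minus the number who leave it. Call $\alpha$ *high* if $z_\alpha\ge H_\alpha-\eta$, and *low* if $z_\alpha\le\eta$. Clamps convert the sign of $e_\alpha$ into an extreme signal.

**Lemma 5.4.** *Every district $\alpha\neq\mathsf g$ has $-\eta\le z_\alpha\le H_\alpha+\eta$. It is high if $e_\alpha>0$ and low if $e_\alpha<0$. All buyers and sellers move.*

Each stage of a chain adds its one-unit margin to the price swing produced by the previous stage. This is how a weak income effect is amplified.

**Lemma 5.5.** *A chain from $X$ to $Y$ contributes 0 to $e_X$ and between 0 and 6 to $e_Y$. The contribution to $e_Y$ is 6 if $X$ is low and 0 if $X$ is high.*

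**Lemma 5.6.** *Set $x[u]=1$ if $e_u>0$, $x[u]=0$ if $e_u<0$, and $x[u]=\bot$ otherwise. Then $x$ solves the Pure-Circuit instance.*

*Proof of Theorems 5.1 and 5.2.* The numbers $e_u$ depend only on $\sigma$. By Lemma 5.6, the assignment of any $\varepsilon_0$-regular pair therefore yields a solution of the circuit.

For Theorem 5.1, realize the blueprint by Lemma 3.3 and divide all values by $N$. This gives hardness with $\varepsilon=\varepsilon_0/N$. Lemma 2.3 transfers it to the weak core, and Lemma 4.2 gives membership.

For Theorem 5.2, realize the blueprint by Lemma 3.4. Existence and membership follow from Lemma 4.1. ∎

## 6 Discussion

### 6.1 Borrowing

One might hope to restore tractability by lending to agents who run short. This fails at every positive interest rate.

**Corollary 6.1.** *Fix rationals $b\in(0,1)$ and $r>0$, and let $\varphi(x)=\min\{x,(1+r)x\}$. Finding an equilibrium for utilities $U_i(j,t)=v_{ij}+\varphi(b+t)$ is PPAD-complete, even when $v$ has gain at most 1.*

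*Proof.* Membership follows from Lemma 4.1. In an equilibrium, each agent likes her bundle at least as much as her own house. Hence $q_i\le B$, where $B=b+\frac{1-b}{1+r}<1$. Put $m_i=\max\{b,q_i\}\in[b,B]$ and suppose $q_{ij}<m_i$.

If $q_i\le b$, neither bundle involves borrowing, so $v_{i\sigma(i)}-q_i\ge v_{ij}-q_{ij}$. If $q_i>b$, then $q_{ij}<q_i$. Since $\varphi$ has slope at least 1,

$$v_{i\sigma(i)}-v_{ij}\ \ge\ \varphi(b-q_{ij})-\varphi(b-q_i)\ \ge\ q_i-q_{ij}.$$

Thus $(\sigma,p)$ is a quasi-equilibrium of $(v,m)$, and Theorem 5.1 applies. ∎

### 6.2 The Strict Core

**Theorem 6.2.** *Deciding whether a budgeted market has a nonempty strict core is NP-complete. For integer values and generic endowments, the strict core is nonempty and finding a point in it is PPAD-complete.*

*Proof.* The first claim is proved in Appendix D. For generic endowments, Lemmas 4.2, 2.3 and 4.3 produce a competitive equilibrium, which is in the strict core.

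For hardness, apply Lemma 3.3 with $b=\frac18$, $B=\frac12$ and $N=8$, and set $m_i=1+2^{-i}$. These endowments are generic and lie in $[bN,BN]$. A strict core allocation is in the weak core, so Lemmas 2.3 and 5.6 turn it into a solution of the circuit. ∎

### 6.3 Future Directions

Our PPAD-hard instances give unwanted houses negative values of polynomial size. We do not know whether Theorem 5.1 holds for the full range of $b$ and $B$ when all values lie in $[0,1]$. Our constant error applies to equilibria. A core that tolerates a constant gain per member may behave differently, since it allows small sums to be collected from many agents. Finally, the complexity of markets in which only a few agents hold money remains open.

## A Proofs from §2 and §4

### A.1 Proof of Lemma 2.3

Let $(\sigma,t)$ be in the weak core. Put $u_i=v_{i\sigma(i)}+t_i$ and $d_{ij}=\max\{0,u_i-v_{ij}\}$, and give arc $(i,j)$ length $d_{ij}-m_i$.

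No cycle has negative length. Otherwise its members could trade along it, give each $i$ slightly more than $d_{ij}$, and all gain. A shortest-path computation therefore yields prices with $p_j+d_{ij}\ge p_i+m_i$ for all $i,j$.

Sum these inequalities over $j=\sigma(i)$. Since $d_{i\sigma(i)}=t_i$ and $\sum_i t_i\le\sum_i m_i$, each of them is tight. So $t_i=m_i-q_i$, and in particular $q_i\le m_i$.

If $q_{ij}<m_i$, then $d_{ij}\ge m_i-q_{ij}>0$. Hence $u_i-v_{ij}\ge m_i-q_{ij}$, which is the inequality of Definition 2.2. ∎

### A.2 Proof of Lemma 4.1

Let $\bar p=nQ+1$, and choose $\bar y$ larger than $|U_i(j,t)|$ for all $i,j$ and $|t|\le\bar p$. On the box $x\in[0,2]^{n\times n}$, $y\in[-\bar y,\bar y]^n$, $p\in[0,\bar p]^n$, consider the map

$$x_{ij}\mapsto x_{ij}+U_i(j,-q_{ij})-y_i,\qquad y_i\mapsto y_i+\sum_jx_{ij}-1,\qquad p_j\mapsto p_j+\sum_ix_{ij}-1,$$

with each coordinate clipped to its interval. Brouwer's theorem gives a fixed point. There, a coordinate with a positive increment is at its upper bound, and one with a negative increment is at its lower bound.

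*Rows.* If $\sum_jx_{ij}>1$, then $y_i=\bar y$, which forces every $x_{ij}=0$. If $\sum_jx_{ij}<1$, then $y_i=-\bar y$, which forces every $x_{ij}=2$. Both are contradictions, so each row sums to 1. Since $x_{ij}<2$, we have $U_i(j,-q_{ij})\le y_i$, with equality when $x_{ij}>0$. Thus $x$ is supported on each agent's best houses.

*Columns.* Suppose some column does not sum to 1. Then one column sums to more than 1 and has price $\bar p$, and another sums to less than 1 and has price 0. Two consecutive prices in sorted order therefore differ by more than $Q$. Let $T$ be the set of houses above this gap.

An agent whose own house is outside $T$ prefers it to every house in $T$. So the columns of $T$ sum to at most $|T|$ in total. But each has positive price and hence sum at least 1, and one has sum greater than 1. This is a contradiction.

So $x$ is doubly stochastic, and any perfect matching in its support forms an equilibrium with $p$.

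In the piecewise linear case, $Q$ and $\bar y$ can be computed in polynomial time. The map is then given by a circuit using addition, max, min and multiplication by rational constants. Finding an exact rational fixed point of such a self-map of a box is in PPAD, by the theorem Linear-FIXP = PPAD of Etessami and Yannakakis [8]. ∎

### A.3 Proof of Lemma 4.2

Scale $v$ and $m$ to be integers, and let $g\ge1$ bound the gain. Put $\varphi(x)=\min\{x,2ngx\}$. By Lemma 4.1, find an equilibrium $(\sigma,p)$ for $U_i(j,t)=v_{ij}+\varphi(m_i+t)$. Comparing with her own house shows that agent $i$ has $\varphi(m_i-q_i)\ge-g$. Hence $m_i-q_i\ge-\frac1{2n}$.

The fractional parts of the prices leave a gap of length at least $1/n$ on the unit circle. So we can compute $\theta$ such that every $p_j+\theta$ is at distance at least $\frac1{2n}$ from the integers. Let $\hat p_j=\lfloor p_j+\theta\rfloor$. For every integer $k$,

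$$p_i-p_j\ge k-\tfrac1{2n}\quad\Longrightarrow\quad \hat p_i-\hat p_j\ge k. \tag{1}$$

Put $t_i=m_i+\hat p_i-\hat p_{\sigma(i)}$. By (1), $t_i\ge0$, so $(\sigma,t)$ is an allocation.

Suppose a coalition $T$ makes all its members better off using a permutation $\tau$ of $T$ and money $t'\ge0$. For $i\in T$, let $r_i=m_i+p_i-p_{\tau(i)}$ and $\hat r_i=m_i+\hat p_i-\hat p_{\tau(i)}$.

- If $r_i<0$, then (1) gives $\hat r_i\le0\le t'_i$.
- If $r_i\ge0$, the equilibrium condition and $\varphi(x)\le x$ give $p_{\tau(i)}-p_{\sigma(i)}\ge v_{i\tau(i)}-v_{i\sigma(i)}$. By (1) the same holds for $\hat p$, so $v_{i\sigma(i)}+t_i\ge v_{i\tau(i)}+\hat r_i$. Since $i$ gains, $t'_i>\hat r_i$.

The second case occurs at least once, because $\sum_Tr_i=\sum_Tm_i\ge0$. Hence $\sum_Tt'_i>\sum_T\hat r_i=\sum_Tm_i$, and the coalition cannot afford its deviation. ∎

### A.4 Proof of Lemma 4.3

Keep the prices $p$ fixed. Among assignments that give every agent an affordable house at least as good as her current one, compute one of maximum total value, and call it $\sigma$. Then $(\sigma,p)$ is still a quasi-equilibrium. No further reassignment among affordable houses helps one agent and harms none, since this would raise the total value.

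We seek prices $p'$ satisfying the following constraints, each viewed as a weighted arc between houses.

- (i) For each $i$: $p'_i\ge p'_{\sigma(i)}-m_i$. This is an arc $\sigma(i)\to i$ of weight $-m_i$.
- (ii) If at $p$ house $j$ is affordable to $i$ and no better than $\sigma(i)$: $p'_j\ge p'_{\sigma(i)}+v_{ij}-v_{i\sigma(i)}$. This is an arc $\sigma(i)\to j$ of integer weight.
- (iii) For all other pairs $(i,j)$: $p'_j>p'_i+m_i$. This is an arc $i\to j$ of weight $m_i$.

Any solution forms a competitive equilibrium with $\sigma$, and one can be found in polynomial time if it exists. The vector $p$ satisfies all constraints with weak inequalities. So the system is infeasible only if some simple cycle contains an arc of type (iii) and has all its arcs tight at $p$.

Such a cycle has weight zero. Each agent contributes at most one arc of type (i) and at most one of type (iii). By genericity, she contributes one exactly when she contributes the other. Replace each such pair $\sigma(i)\to i\to j$ by a single arc $\sigma(i)\to j$.

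Every arc of the resulting cycle has the form $\sigma(i)\to j$, with $j$ affordable to $i$. By tightness, $i$ is indifferent along an arc of type (ii) and strictly prefers $j$ along a replaced pair. Reassigning houses along the cycle contradicts the choice of $\sigma$. ∎

## B Proofs from §3

For a given agent, call a house *unwanted* if its type is neither her home nor one of her options.

### B.1 Proof of Lemma 3.3

Every agent values her home type at 0. A simple agent values her option at $\pi$. A switch values $L$ at $N$ and $O$ at 0. Unwanted houses have value $-(nN+1)$.

Call $v_{ij}-q_{ij}$ the *surplus* of house $j$. Since $m_i>0$, Definition 2.2 applies to each agent's own house, so her surplus is at least $-\varepsilon$.

*(R1).* An agent holding an unwanted house must have $q_i\le-nN$. This is impossible, because every agent pays less than $N$ and payments sum to zero. Next, suppose $i$ holds house $j$ and $k$ is a cheaper house of the same type. Then $q_{ik}<q_i\le m_i$, so Definition 2.2 gives $p_j\le p_k+\varepsilon$. In particular, an agent who stays has surplus at most $\varepsilon$.

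*(R2).* A house of her option with net price below $\pi-2\varepsilon$ costs less than $1\le m_i$ and has surplus above $2\varepsilon$. So she does not stay. If all such houses have net price above $\pi+2\varepsilon$, moving gives surplus below $-\varepsilon$, so she stays.

*(R3).* An $O$-house has net price at most $-\frac34$ and surplus at least $\frac34>2\varepsilon$, so the switch moves.

In case (a), every $L$-house costs at least $N-\frac{13}4>m_i$, so she moves to $O$.

In case (b), every $L$-house costs at most $N-h-\frac74<0$ and has surplus at least $h+\frac74$. Every $O$-house has surplus at most $h+\frac54$. The difference exceeds $\varepsilon$, so she moves to $L$. ∎

### B.2 Proof of Lemma 3.4

*Choosing the unit.* We may assume that $W(t_1)<W(t_2)$ for some rationals $t_1<t_2$. If not, exchange the names $L$ and $O$. The new willingness to pay equals $-W(t)$ at the point $t-W(t)$, and this point increases with $t$.

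Let $\Delta=W(t_2)-W(t_1)$. Choose a rational $s>0$ such that $W\ge W(t_2)-\Delta/2$ on $[t_2,t_2+4s]$, and let $\rho=\lceil(t_2-t_1)/s\rceil$. For any $d\in[s,4s]$, the sequence $t_1,t_1+d,t_1+2d,\dots$ enters $[t_2,t_2+4s]$ within $\rho$ steps. One of these steps raises $W$ by at least $\Delta/(2\rho)$.

Choose an integer $N$ such that $Nt_1$ and $S=Ns$ are integers, $S\ge5$, and $N\Delta/(2\rho)\ge6$. From now on, measure money in units of $1/N$. For every integer $d\in[S,4S]$ there is then an integer $t$ with $W(t+d)\ge W(t)+6$.

*Choosing the parameters.* For each index $h$, apply this with $d=h+2$, which lies in $[S,4S]$. Put $c_h=-t-1$ and $a_h=c_h+2+\lceil W(t)\rceil$. Dropping the subscripts,

$$-a+1\le t-W(t),\qquad -a+h-2\ge(t+d)-W(t+d),\qquad t+d=-c+h+1 .$$

By the definition of $W$,

$$U(L,-a+1)\le U(O,-c-1),\qquad U(L,-a+h-2)\ge U(O,-c+h+1). \tag{2}$$

These finitely many integers depend only on $U$.

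*The market.* Set $\kappa_{ij}=L$ when $i$ is a switch and $j$ is one of her $L$-houses, and $\kappa_{ij}=O$ otherwise. A simple agent has $v_{ij}=0$ on her home type and $v_{ij}=\pi$ on her option. A switch has $v_{ij}=0$ on both options and $v_{ij}=-c-2$ on her home type.

Let $Q$ be an integer that is at least $2$, $c_h+3$ and $c_h+4+W(-c_h-3)$ for all $h$. Unwanted houses have $v_{ij}=-(nQ+\max_h|c_h|+4)$.

*(R1).* Compare each agent's bundle with her own house. If she stays or moves, she pays at most $Q$. If she holds an unwanted house, she pays less than $-nQ$. Since payments sum to zero, nobody holds an unwanted house. The holder of any house has the same $\kappa$ and $v$ for all houses of its type, so its price exceeds theirs by at most $\varepsilon$.

*(R2).* A simple agent has $\kappa_{ij}=O$ throughout. Her equilibrium condition is therefore $v_{i\sigma(i)}-q_i+\varepsilon\ge v_{ij}-q_{ij}$ for all $j$, and the argument of B.1 applies.

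*(R3).* If the switch stayed, comparing with an $O$-house would give $-c-2+2\varepsilon\ge-c-\frac14$, which is false. So she moves.

If she moved to $L$ in case (a), then

$$U(L,-a+\tfrac14+\tfrac\varepsilon2)\ \ge\ U(O,-c-\tfrac14-\tfrac\varepsilon2).$$

By strict monotonicity, this contradicts the first inequality of (2).

If she moved to $O$ in case (b), then

$$U(O,-c+h+\tfrac14+\tfrac\varepsilon2)\ \ge\ U(L,-a+h-\tfrac54-\tfrac\varepsilon2).$$

This contradicts the second inequality of (2). ∎

## C Proofs from §5

Since $\sigma$ is a permutation, the number of agents who enter any set of houses equals the number who leave it. We call this *conservation*.

### C.1 Proof of Lemma 5.3

Fix $\alpha$ and $\ell<R$, and let $d=P(\alpha,\ell+1)-P(\alpha,\ell)$. By (R1), the net prices between these two types are within $\varepsilon_0$ of $d$ going up and of $-d$ going down. Let $T$ be the set of houses of $\alpha$ at levels above $\ell$. The only ladder agents who can enter or leave $T$ are the $2M$ agents linking levels $\ell$ and $\ell+1$ of $\alpha$.

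If $d<1-3\varepsilon_0$, then by (R2) all $M$ upward agents move and all $M$ downward agents stay. Fewer than $M$ agents are not ladder agents, so conservation fails for $T$. If $d>1+3\varepsilon_0$, the same contradiction arises with the directions reversed. Hence $|d-1|\le3\varepsilon_0$.

Summing over at most $R$ levels and using (R1), every net price in the lemma is within $(3R+1)\varepsilon_0=\eta-2\varepsilon_0$ of its nominal price. The claim about orders follows from (R2). ∎

### C.2 Proof of Lemma 5.4

Ladder agents never change district. Conservation for $\alpha$ therefore says

$$e_\alpha+\#\{\text{floor orders of }\alpha\text{ that move}\}=\#\{\text{ceiling orders of }\alpha\text{ that move}\}.$$

Floor orders have nominal price $z_\alpha$, and ceiling orders have nominal price $H_\alpha-z_\alpha$. Also $|e_\alpha|<C$.

If $z_\alpha<-\eta$, all $C$ floor orders move and no ceiling order does, which violates the equation. The case $z_\alpha>H_\alpha+\eta$ is symmetric.

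If $e_\alpha>0$, some ceiling order moves, so $H_\alpha-z_\alpha\le\eta$. If $e_\alpha<0$, some floor order moves, so $z_\alpha\le\eta$.

Finally, buyers have nominal price $z_\alpha-H_\alpha-1$ and sellers have nominal price $-z_\alpha-1$. Both are at most $\eta-1<-\eta$, so they move. ∎

### C.3 Proof of Lemma 5.5

Write $z_k$ for the signal of $D_k$, so that $z_0=0$. A switch in stage $k$ has index $h=S+k$ and faces nominal prices

$$\tilde q_L=z_{k-1}-z_X+a_h-k+1,\qquad \tilde q_O=z_k-z_X+c_h-k .$$

Actual net prices differ from these by at most $\eta$, and $3\eta<\frac14$.

By Lemma 5.4, $\tilde q_O\le c_h+2\eta$. So (R3) applies and every switch leaves $X$. The buyers for $X$ cancel these departures exactly. Only the $n_K=6$ switches of the last stage can enter $Y$. For $1\le k<K$, the working agents who can enter or leave $D_k$ are the switches of stages $k$ and $k+1$ and the $n_k-1$ sellers.

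*Suppose $X$ is low.* We show by induction that $z_{k-1}\ge k-1-\eta$ and that all switches of stage $k$ move to $O$. The bound holds for $k=1$. Given the bound, $\tilde q_L\ge a_h-2\eta$, so (R3a) sends all $n_k$ switches to $D_k$. If $k<K$, then $e_{D_k}\ge n_k-(n_k-1)>0$, so $D_k$ is high and the induction continues. The last stage sends 6 agents to $Y$.

*Suppose $X$ is high.* We show by induction that $z_{k-1}\le\eta$ and that all switches of stage $k$ move to $L$. The bound holds for $k=1$. Given the bound, $|z_X-S|\le\eta$ and $z_k\ge-\eta$ yield

$$\tilde q_L\le a_h-h+1+2\eta,\qquad \tilde q_O\ge c_h-h-2\eta .$$

By (R3b), no switch of stage $k$ enters $D_k$. If $k<K$, then $e_{D_k}\le n_{k+1}-(n_k-1)=-1$, so $D_k$ is low and the induction continues. The last stage sends nobody to $Y$. ∎

### C.4 Proof of Lemma 5.6

By Lemma 5.4, a node with value 1 is high and a node with value 0 is low. By Lemma 5.5, chains leaving a district do not affect its $e$. So for each node $w$, the number $e_w$ is determined by the gate that outputs $w$.

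*NOR.* If both inputs have value 0, then $e_w=12-9>0$. If either has value 1, then $e_w\le6-9<0$.

*PURIFY.* Consider the two link orders between $Z$ and an output $y$, where the offset is $o=1$ for $y=w$ and $o=S+2$ for $y=w'$. Their nominal prices are $\pm(z_y+o-z_Z)$. Therefore

$$z_Z-z_y-o>\eta\ \Rightarrow\ e_y=1,\qquad z_Z-z_y-o<-\eta\ \Rightarrow\ e_y=-1. \tag{3}$$

The four link orders together change $e_Z$ by at most 2 in absolute value. Recall that $-\eta\le z_y\le S+\eta$.

- If $x[u]=0$, then $e_A=6-3>0$ and $A$ is high. So $e_Z\le-3+2<0$ and $z_Z\le\eta$. By (3), both outputs have value 0.
- If $x[u]=1$, then $e_A=-3$ and $A$ is low. So $e_Z\ge6-3-2>0$ and $z_Z\ge2S+3-\eta$. By (3), both outputs have value 1.
- In every case, either $z_Z\ge S+\frac32$ or $z_Z<S+\frac32$. By (3), the first gives $x[w]=1$ and the second gives $x[w']=0$. So at least one output is in $\{0,1\}$. ∎

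## D NP-Completeness of the Strict Core

By Wako's theorem, it suffices to consider the existence of a competitive equilibrium. For membership in NP, guess $\sigma$ and, for each pair $(i,j)$, whether $j$ is unaffordable to $i$ or no better than $\sigma(i)$. What remains is a system of difference constraints.

For hardness we reduce from 3-SAT. There are *plain* houses, houses of type $X_\ell$ for each literal $\ell$, one house $\Lambda_x$ for each variable $x$, and one house $C_c$ for each clause $c$. Unless stated otherwise, values are 0 and endowments are 2. The agents are as follows.

- For each occurrence of a literal $\ell$ in a clause $c$, an *occurrence agent* owns an $X_\ell$-house, has endowment 1, and values $C_c$ at 3.
- For each variable $x$, a *chooser* owns an $X_x$-house. She values $\Lambda_x$ at 6 and $X_{\bar x}$-houses at 2.
- For each variable $x$, a *keeper* owns $\Lambda_x$ and values it at 3. One further agent owns an $X_{\bar x}$-house.
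- *Bidders* for $X_\ell$ own plain houses and value $X_\ell$-houses at 2. There are as many bidders for $X_x$ as houses of that type. There is one fewer bidder for $X_{\bar x}$ than houses of that type.
- For each clause $c$, one agent owns $C_c$. Two *rivals* own plain houses and value $C_c$ at 3.

The rivals follow the usual example of nonexistence, in which two agents with equal budgets want one house [12, Example 1].

In this appendix we shift prices so that the lowest is 0. An agent's *wealth* is $m_i+p_i$, and her *profit* from house $j$ is $v_{ij}-p_j$.

*An equilibrium gives a satisfying assignment.* Every agent can afford a cheapest house, so her profit is nonnegative. A house whose holder values it at 0 therefore has price 0. In particular, plain houses have price 0. Houses of one type have equal prices, since the holder of a dearer one would prefer a cheaper one. Declare $x$ true if $X_x$ has price above 1.

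If $C_c$ cost at most 2, both rivals could afford it and would strictly prefer it to every other house. So it costs more than 2, and its holder must be an occurrence agent. Her wealth exceeds 2, so some literal $\ell$ of $c$ has $X_\ell$ priced above 1.

It remains to show that $X_x$ and $X_{\bar x}$ cannot both cost more than 1. Suppose $X_x$ does, so that the chooser's wealth exceeds 3. If she did not hold $\Lambda_x$, its price would be at most 3. It would then be affordable and offer her profit at least 3, while every other house offers at most 2. So she holds $\Lambda_x$. The bidders cannot absorb all the $X_{\bar x}$-houses, so one is held by an agent who values it at 0, and its price is 0. Hence every clause is satisfied.

*A satisfying assignment gives an equilibrium.* Price $X_\ell$ at 2 if $\ell$ is true and at 0 otherwise. Price each $\Lambda_x$ and each $C_c$ at 3, and plain houses at 0. Assign the houses as follows.

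- Every bidder receives a house of the type she values.
- If $x$ is true, the chooser has wealth 4 and receives $\Lambda_x$.
- If $x$ is false, the chooser has wealth 2 and cannot afford $\Lambda_x$. She receives the remaining $X_{\bar x}$-house, and the keeper retains $\Lambda_x$.
- Each $C_c$ goes to the occurrence agent of one true literal of $c$, whose wealth is 3.

Each of these agents holds an affordable house of maximum profit. All remaining houses have price 0, and no remaining agent can obtain a positive profit from a house she can afford. Assigning the remaining houses arbitrarily completes a competitive equilibrium. ∎
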